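\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\del{\partial}
\def\ol{\overline}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CD{\mathcal D}
\def\CF{\mathcal F}
\def\CN{\mathcal N}
\def\CP{\mathcal P}
\def\CQ{\mathcal Q}
\def\CT{\mathcal T}
\def\hom{\mathit{hom}}
\def\Hom{\operatorname{Hom}}
\def\Hess{\operatorname{Hess}}
\def\tw{\mathit{Tw}\,}
\def\Fuk{\mathit{Fuk}}
\def\Sh{\mathit{Sh}}
\def\one{\mathbf 1}

\begin{document}

\title{Standard Branes and the Mayer--Vietoris Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadler and Zaslow proved that the dg category of constructible complexes on a
compact real analytic manifold $X$ quasi-embeds into the triangulated envelope of
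the Fukaya category of $T^*X$. We give a short proof. Standard branes have no
morphisms of negative degree, so the restriction morphisms among them are
automatically coherent. The theorem then reduces to a Mayer--Vietoris property,
which we deduce from a two-step action filtration. No higher composition is
computed and no wrapped Floer theory is used. The argument also shows that the
embedding is determined by its values on the standard sheaves of open sets.
\end{abstract}

\maketitle

{\tiny
\tableofcontents
}

\section{Introduction}

The subject of this paper is the theorem of Nadler and Zaslow~\cite{NZ} which
realizes constructible sheaves on a compact real analytic manifold $X$ as
Lagrangian branes in $T^*X$. We first describe the two sides.

On one side is the dg category $\Sh(X)$ of complexes of sheaves of complex vector
spaces with bounded constructible cohomology. Its cohomology category is the
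constructible derived category $D_c(X)$. It is generated by the standard sheaves
$\C_{U*}=Ri_*\C_U$ of subanalytic open sets $i:U\hookrightarrow X$.

On the other side is the Fukaya category $\Fuk(T^*X)$ of~\cite{NZ}. Its objects
are exact Lagrangian branes, which may be noncompact, and intersections at
infinity are removed by a short geodesic flow. Here too an open set gives an
object. If $m:X\to\R_{\geq 0}$ is a defining function for the complement of $U$,
the standard brane $L_{U,m}$ is the graph of $d\log m$ over $U$.

\begin{thm}\label{main}
There is a quasi-embedding of $A_\infty$-categories
$$
\Sh(X)\hookrightarrow \tw\Fuk(T^*X)
$$
which takes $\C_{U*}$ to an object isomorphic to $L_{U,m}$, for all $U$ and $m$.
Any two such quasi-embeddings are isomorphic. In particular, there is a canonical
embedding of derived categories $D_c(X)\hookrightarrow D\Fuk(T^*X)$.
\end{thm}

The existence statement is the main theorem of~\cite{NZ}. We prove it in the same
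generality: subanalytic sets may be replaced by any analytic-geometric category,
and $X$ need not be orientable or spin. By uniqueness, our functor is isomorphic
to theirs. Thus the description of its values on submanifolds that are not
open~\cite[\S7]{NZ} and its essential surjectivity~\cite{N1} apply to it. We do
not reprove these two further results.

The rest of the introduction reviews earlier work and then outlines the proof.

\subsection{Earlier work}

The proof in~\cite{NZ} identifies all of the composition maps. Homological
perturbation theory leads from differential forms to gradient trees on manifolds
with corners. The adiabatic limit theorem of Fukaya--Oh~\cite{FO}, together with
dilations and area estimates, then leads from gradient trees to holomorphic
polygons.

Ganatra--Pardon--Shende~\cite{GPS} found a way to avoid counting polygons. For a
triangulation, the relevant morphisms lie in degree zero and form the category of
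a poset, so there is no room for higher compositions. We borrow this idea. They
prove a stronger theorem about partially wrapped categories, and deduce from it a
version of Theorem~\ref{main}. Their proof rests on the structure theory
of~\cite{GPS2}, including stop removal and the wrapping exact triangle. It also
uses Whitney triangulations and the coisotropy of singular support. We need none
of these. In their place we have Proposition~\ref{mv}, which makes the categories
of different triangulations compatible.

Several of our other devices have precedents. Stars of simplices are used as
generators in~\cite{N1}. The description of sheaves by finite Mayer--Vietoris
relations is the idea behind the subanalytic site~\cite{KSind}. The Floer
cohomology of open sets goes back to Kasturirangan--Oh~\cite{KO}. Viterbo~\cite{Vi}
approximates an open set by compact graphs whose primitives become very negative
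outside it, and uses monotone continuation maps to attach sheaves to compact
branes; see~\cite{GVZ} for an $A_\infty$-version. Filtered continuation maps are
treated as products in~\cite{KiSh}. Mayer--Vietoris properties for other Floer
theories are proved in~\cite{Va,AGV}, and the principle that they can be read off
from solutions of small energy is due to Varolgunes~\cite{Va}.

\subsection{Summary}

The proof has three steps.

The first is topological. Let $\CP$ be the linear category of the poset of open
sets. We show that $\Sh(X)$ is the quotient of $\tw\CP$ by the Mayer--Vietoris
complexes
$$
U\cup V\to U\oplus V\to U\cap V.
$$
Moreover, a functor out of $\CP$ induces a quasi-embedding of $\Sh(X)$ as soon as
it kills these complexes, is nonzero on inclusions, and has morphism spaces of the
right dimensions.

The second step produces a functor from $\CP$ to standard branes. We flatten each
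brane over most of its open set and close it up to a compact graph. The Floer
complex of two standard branes then becomes an action window in a Morse complex.
This gives its cohomology, and it gives restriction morphisms. Since there are no
morphisms of negative degree, the restriction morphisms form an
$A_\infty$-functor with no further work.

The third step is the Mayer--Vietoris property. We pair the square of branes of
$U\cup V$, $U$, $V$, $U\cap V$ with a test brane, perturbed so that the action is
low over $U$ and high elsewhere. In low action, the square computes cohomology
over $U$, and one pair of parallel edges consists of isomorphisms. In high action,
it computes cohomology with supports in $X\setminus U$, and the other pair does.
So the total complex is acyclic, whatever the higher compositions may be.

From~\cite{NZ} we take only the construction of $\Fuk(T^*X)$ and its standard
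branes, in the form stated in Section~\ref{directed}. The other Floer theory we
use is classical: invariance under compactly supported isotopies, continuation
maps, the monotonicity lemma, and Floer's description of strips between compact
graphs, whose proof we recall.


\section{$A_\infty$-categories}

We follow the conventions of~\cite{Se}, over $\C$, and suppress signs. We write
$\Hom^*(A,B)$ for the cohomology of $\hom(A,B)$, and $ba$ for $\mu^2(b,a)$.
Categories and functors are cohomologically unital, apart from the directed
categories of Section~\ref{directed} and the functors out of them.

\subsection{Degree zero morphisms}

\begin{lem}\label{strict}
Let $\CA$ and $\CB$ be $A_\infty$-categories whose morphism complexes vanish in
negative degrees. Then $H^0(\CA)$ is an $A_\infty$-subcategory of $\CA$, namely
that of degree zero cocycles. Every $A_\infty$-functor $F:\CA\to\CB$ restricts on
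it to the ordinary functor $H^0(F)$.
\end{lem}

\begin{proof}
There are no coboundaries in degree zero. On inputs of degree zero, $\mu^k$ has
degree $2-k$ and $F^k$ has degree $1-k$. So they vanish for $k\geq3$ and $k\geq2$
respectively.
\end{proof}

By passing to a minimal model, we may apply the lemma whenever $\Hom^k=0$ for
$k<0$. It has two consequences for such a category $\CA$. First, if $\CP$ is an
ordinary linear category, then functors $\CP\to H^0(\CA)$ and $A_\infty$-functors
$\CP\to\CA$ are the same thing up to isomorphism. Second, a bounded complex in
$H^0(\CA)$ defines an object of $\tw\CA$, on which $\tw F$ acts through $H^0(F)$.

\subsection{Quotients}\label{quotients}

A full triangulated subcategory $\CN$ of a triangulated $A_\infty$-category $\CA$
has a quotient $\CA/\CN$, whose cohomology is the Verdier quotient. A functor
which kills $\CN$ factors through $\CA/\CN$, uniquely up to
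isomorphism~\cite{Dr,LM}. If $\Hom^*(N,B)=0$ for all $N$ in $\CN$, then
$\Hom^*(A,B)$ is unchanged in the quotient for every $A$.


\section{Analytic-geometric categories}

Fix an analytic-geometric category~\cite{vdDM}, and call its sets and maps
\emph{definable}. Open sets and defining functions are always assumed definable.
Defining functions of class $C^p$ exist for every finite $p$. As in~\cite{NZ}, we
fix a large $p$ and say smooth for $C^p$.

\subsection{Background results}\label{tame}

Since $X$ is compact, its definable subsets belong to an o-minimal structure. We
use the following facts.

\begin{enumerate}
\item (Triangulation~\cite[Ch.~8]{vdD}.) Given finitely many definable subsets,
there is a finite definable triangulation of $X$ such that each of them is a union
of open simplices.
\item (Triviality~\cite[Ch.~9]{vdD}.) Given finitely many definable subsets and a
continuous definable $m:X\to\R_{\geq0}$, there is $\epsilon>0$ such that $m$ is a
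trivial fibration over $(0,\epsilon)$, compatibly with the subsets.
\item (Curves~\cite{vdDM}.) Every point in the closure of a definable set is the
limit of a definable $C^1$ curve in the set. A definable function of $t>0$ is, for
small $t$, either constant or $C^1$ with nonzero derivative. A definable $C^1$
function on a definable submanifold of $X$ has finitely many critical values.
\item (Thom's condition~\cite{Loi}.) For a definable $C^1$ function $m$, there is
a finite definable stratification of $X$ with the following property. If
$x_k\to x$ and $m(x)=0$, then every limit of multiples of $dm(x_k)$ is conormal to
the stratum containing $x$.
\end{enumerate}

\subsection{Shrinking open sets}

For an open set $i:U\hookrightarrow X$, write $\C_{U!}=i_!\C_U$. For a locally
closed $A\subset X$, we have $H^*(A;\C_{U!})=H^*(A,A\setminus U)$. We will use the
continuity of sheaf cohomology: the cohomology of a decreasing intersection of
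compact sets is the direct limit of their cohomologies.

Let $U_0,\ldots,U_d$ be open sets with defining functions $m_0,\ldots,m_d$. We say
that $\eta_0,\ldots,\eta_d>0$ are \emph{chosen in turn} if we choose them in the
order $\eta_d,\ldots,\eta_0$, each sufficiently small in terms of those already
chosen. Having done this, choose $\eta_i'<\eta_i$ sufficiently close to $\eta_i$,
and set
$$
D_i=\{m_i>\eta_i'\},\qquad E_i=\{m_i\geq\eta_i\},\qquad
C_i=\{\eta_i'\leq m_i\leq\eta_i\}.
$$

\begin{lem}\label{shrink}
These sets have the following properties.
\begin{enumerate}
\item At each $x\in X$, the covectors $dm_i(x)$, for those $i$ with $x\in C_i$,
are linearly independent.
\item If $i<j$ and $U_j\subset U_i$, then $D_j\subset E_i$.
\item If $i<j\leq k$, then the natural maps
$$
H^*(U_j\cap U_k;\C_{U_i!})\to H^*(E_j\cap E_k;\C_{U_i!})
\leftarrow H^*(E_j\cap E_k;\C_{D_i!})
$$
are isomorphisms.
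\end{enumerate}
\end{lem}

\begin{proof}
A small $\eta_i$ is a regular value of $m_i$ on $X$ and on each intersection of
the hypersurfaces $\{m_j=\eta_j\}$ already chosen. This gives (1), by compactness.
In (2), the compact set $E_j$ lies in $\{m_i>\eta_i\}$ for small $\eta_i$, and so
does $D_j$ for $\eta_j'$ close to $\eta_j$.

For the first map in (3), consider $U_j\cap U_k\supset U_j\cap E_k\supset E_j\cap
E_k$. Each proper inclusion has the form $A\cap\{m>0\}\supset A\cap\{m\geq\eta\}$,
where $A$ was known before $\eta$ was chosen. By triviality, it admits a
deformation retraction preserving the complement of $U_i$. For the second map, let
$A=E_j\cap E_k$. For small $t>0$, the compact sets $A\cap\{m_i\leq t\}$ deformation
retract onto one another, and their intersection is $A\setminus U_i$. By
continuity, each has the cohomology of $A\setminus U_i$. Now take $t=\eta_i'$.
\end{proof}


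\section{Constructible sheaves}

In this section we present $\Sh(X)$ by generators and relations, and give a
criterion for a functor out of it to be a quasi-embedding.

\subsection{The category of open sets}

Let $\CP$ be the following linear category. An object is an open set $U$ together
with a defining function for its complement. We usually omit the function from the
notation. The space $\hom_\CP(U,V)$ has a single basis element $U\to V$ if
$V\subset U$, and is zero otherwise. Basis elements compose to basis elements.
Two open sets give a complex
$$
M(U,V)=\bigl(U\cup V\to U\oplus V\to U\cap V\bigr)
$$
with the usual signs. Let $\CN\subset\tw\CP$ be the triangulated subcategory
generated by the empty set and all of the $M(U,V)$, and put $\CQ=\tw\CP/\CN$.

\begin{dfn}\label{admissible}
An $A_\infty$-functor $F:\CP\to\CB$ is \emph{admissible} if:
\begin{enumerate}
\item $\Hom^*(FU,FV)$ is isomorphic to $H^*(V;\C_{U!})$ as a graded vector space,
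and $F(U\to V)$ is nonzero in it whenever $\emptyset\neq V\subset U$;
\item $FM(U,V)\simeq0$ in $\tw\CB$, for all $U,V$.
\end{enumerate}
\end{dfn}

The isomorphisms in (1) need not be natural. Note that (1) forces
$F\emptyset\simeq0$, so an admissible functor induces $\ol F:\CQ\to\tw\CB$.

\begin{prop}\label{criterion}
If $F$ is admissible, then $\ol F$ is a quasi-embedding.
\end{prop}

\begin{proof}
For a triangulation $\CT$, define $\CP_\CT$, $\CN_\CT$ and $\CQ_\CT$ as above,
using only open sets which are unions of open simplices. An object or morphism of
the Verdier quotient $H^0(\CQ)$ involves finitely many open sets, so it comes from
some $H^0(\CQ_\CT)$. Hence it suffices to show that each $\CQ_\CT\to\tw\CB$ is a
quasi-embedding.

The open stars of simplices generate $\CQ_\CT$. Indeed, every open set in
$\CP_\CT$ is a union of stars, and the intersection of two stars is a star or
empty. So if $S$ is a star and $U$ is a union of $k$ stars, then $S\cap U$ is a
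union of at most $k$ stars. The relation $M(S,U)\simeq 0$ gives the claim by
induction on $k$.

Let $S$ be the star of an open simplex $\sigma$, and let $U$ be in $\CP_\CT$. Then
$\hom_\CP(U,S)$ is $\C$ if $\sigma\subset U$, and zero otherwise. It follows that
$\hom(M(U,V),S)$ is acyclic for $U,V$ in $\CP_\CT$. By Section~\ref{quotients},
morphisms from $U$ to $S$ are the same in $\CQ_\CT$ as in $\CP$.

If $\sigma\subset U$, then $H^*(S;\C_{U!})=H^*(S)=\C$. Otherwise, both $S$ and
$S\setminus U$ contract linearly to a point of $\sigma$, and $H^*(S;\C_{U!})=0$.
By condition (1), the map $\hom_\CP(U,S)\to\Hom^*(FU,FS)$ is therefore bijective.
So our functor is fully faithful on a set of generators of $\CQ_\CT$.
\end{proof}

\subsection{Standard sheaves}

Fix a bounded flabby resolution $I$ of $\C_X$. Define $G:\CP\to\Sh(X)$ by sending
$i:U\hookrightarrow X$ to $\C_{U*}=i_*i^*I$, and $U\to V$ to the restriction map.

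\begin{prop}\label{presentation}
The functor $G$ is admissible, and $\ol G:\CQ\to\Sh(X)$ is a quasi-equivalence.
\end{prop}

\begin{proof}
The duality $R\mathcal Hom(-,\C_X)$ is an anti-equivalence of $D_c(X)$ which
exchanges $\C_{U!}$ and $\C_{U*}$; see~\cite[\S\S3.4, 8.4]{KS}. Hence
$$
\Hom^*(\C_{U*},\C_{V*})\simeq\Hom^*(\C_{V!},\C_{U!})\simeq H^*(V;\C_{U!}).
$$
Restriction to a nonempty open set is nonzero, and $GM(U,V)$ is acyclic because
$I$ is flabby. So $G$ is admissible, and $\ol G$ is a quasi-embedding.

By duality, it remains to see that the sheaves $\C_{U!}$ generate $D_c(X)$. For a
suitable triangulation, a constructible complex is an iterated extension of shifts
of constant sheaves on open simplices, extended by zero. The sheaf of a simplex
$\sigma$ with star $S$ is the cokernel of $\C_{(S\setminus\sigma)!}\to\C_{S!}$.
\end{proof}


\section{The Fukaya category}

This section states what we need from the construction of $\Fuk(T^*X)$, and
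recalls the Floer theory of compact graphs.

\subsection{Directed subcategories}\label{directed}

Fix an analytic Riemannian metric on $X$. As in~\cite[\S5]{NZ}, let $\theta$ be
the canonical one-form, and let $\ol T^*X$ be the fiberwise spherical
compactification. We identify its boundary $T^\infty X$ with the unit cosphere
bundle. The normalized geodesic flow $\gamma_\delta$ is the Reeb flow of $\theta$
on $T^\infty X$.

Curves are holomorphic for the conical almost complex structure, perturbed within
a compact set. We control them by the monotonicity
lemma~\cite[4.3.1, 4.7.2]{Si}. Suppose that a nonconstant curve passes through the
center of a small ball of radius $r$, and that its boundary in the ball lies on a
single Lagrangian. Then its area in the ball is at least $cr^2$. The constant
$c>0$ and the permitted radii depend only on local bounds for the almost complex
structure and the Lagrangian.

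The \emph{end} of a brane is the intersection of its closure with $T^\infty X$.
Call a brane \emph{regular} if its closure is a smooth manifold with boundary,
transverse to $T^\infty X$. Such a brane is asymptotic to the cone over a compact
Legendrian, and so is tame for the conical metric. For example, if $0$ is a
regular value of a function $n$, then the graph of $d\log n$ over $\{n>0\}$ is
regular. Indeed, if we take $n$ as a coordinate with dual coordinate $\tau$, the
graph is given by $n=1/\tau$ and the vanishing of the other momenta. Its end is
the inward conormal of $\{n=0\}$. We give every graph the brane structure pulled
back from the zero section.

Let $K_0,\ldots,K_d$ be regular branes in general position with disjoint ends.
Counting holomorphic polygons defines the directed $A_\infty$-category
$\CD(K_0,\ldots,K_d)$. Here $\hom(K_i,K_j)$ is the Floer complex $CF(K_i,K_j)$ for
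$i<j$, and is zero otherwise.

Write $L_U$ for $L_{U,m}$. We take $L_X$ to be the zero section, with $m=1$, and
$L_\emptyset$ to be the empty brane. The taming perturbation of $L_U$ is the
family of regular branes $L_U^s$, the graphs of $d\log(m-s)$ over $\{m>s\}$, for
small $s>0$.

\begin{dfn}
A sequence $(K_0,\ldots,K_d)$ as above is a \emph{model} for $(U_0,\ldots,U_d)$ if
there is an $A_\infty$-functor $\CD(K_0,\ldots,K_d)\to\Fuk(T^*X)$ which takes
$K_i$ to $L_{U_i}$ and is a quasi-isomorphism on $\hom(K_i,K_j)$ for all $i<j$.
Repetitions among the $U_i$ are allowed.
\end{dfn}

The compositions in $\Fuk(T^*X)$ are defined in~\cite[\S5.4]{NZ} by the following
models. Let $\delta_0,\ldots,\delta_d$ be chosen in turn, so that later branes
move further; this is the order used in~\cite[\S6.4]{NZ} and~\cite{N1}. Then take
sufficiently small $s_i>0$, and let $K_i$ be the image of $L_{U_i}^{s_i}$ under a
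generic Hamiltonian isotopy which equals $\gamma_{\delta_i}$ near infinity. That
these sequences are models is all we use about $\Fuk(T^*X)$.

\subsection{Invariance}

The next lemma is one of the facts which make the definition independent of
choices. We include the usual argument; compare~\cite[\S3.5]{N2}.

\begin{lem}\label{invariance}
Let $(K_0^t,\ldots,K_d^t)$, for $t\in[0,1]$, be a smooth family of regular exact
branes with disjoint ends, in general position at $t=0,1$. Then the directed
categories at $t=0$ and $t=1$ are quasi-isomorphic.
\end{lem}

\begin{proof}
The intersection points remain in a compact set, so the areas of polygons are
uniformly bounded. Near infinity, the branes are uniformly tame and far apart in
the conical metric. By monotonicity, there is $R$ such that no polygon reaches
$\{|\xi|=R\}$. This conclusion depends only on the parts of the branes in
$\{|\xi|\leq R\}$.

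For $t$ close to $t'$, cut off the isotopy from $K_i^{t'}$ to $K_i^t$ in the
region $R\leq|\xi|\leq R+1$. This gives a compactly supported Hamiltonian isotopy.
The resulting branes have the same intersections and polygons as the $K_i^t$.
Compactly supported isotopies preserve the directed category up to
quasi-isomorphism~\cite[\S10]{Se}, and finitely many steps of this kind, between
generic times, cover $[0,1]$.
\end{proof}

\subsection{Compact graphs}\label{graphs}

Let $\Gamma_i$ be the graph of $df_i$, for generic functions $f_i$ on $X$. The
generators of $CF(\Gamma_i,\Gamma_j)$ are the critical points of $f_i-f_j$. The
degree of a generator is its Morse index, and its \emph{action} is its critical
value. (These are the conventions under which $\hom(L_X,L_U)$ computes $H^*(U)$.)
By Stokes' theorem, the area of a polygon is the action of its output minus the
sum of the actions of its inputs. All of this applies equally to graphs over open
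subsets. For regular values $a<b$, let $CF^{(a,b)}$ be the subquotient complex
spanned by the generators with action in $(a,b)$, and let $HF^{(a,b)}$ be its
cohomology.

Compact graphs are Hamiltonian isotopic, hence canonically isomorphic. As there
are no generators of negative degree, the isomorphism is represented by a unique
cocycle $e_{ij}\in CF^0(\Gamma_i,\Gamma_j)$, and $e_{jk}e_{ij}=e_{ik}$ holds
exactly. If $f_i>f_j$, then every generator of $CF(\Gamma_i,\Gamma_j)$ has
positive action. In that case multiplication by $e_{ij}$ acts on the complexes
$CF^{(a,b)}$.

\begin{prop}[Floer~\cite{Fl}; see also~\cite{MO,Vi}]\label{floer}
For $u=f_i-f_j$, there are isomorphisms
$$
HF^{(a,b)}(\Gamma_i,\Gamma_j)\simeq H^*(\{u\leq b\},\{u\leq a\}).
$$
Under them, multiplication on the left by $e_{jk}$ when $f_j>f_k$, and on the
right by $e_{li}$ when $f_l>f_i$, is restriction to the smaller sublevel sets.
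\end{prop}

\begin{proof}
Gluing the disk which defines $e$ to a triangle shows that multiplication by $e$
is homotopic to the continuation map of the linear isotopy. The isotopy is
monotone, so this homotopy respects the action filtration;
see~\cite[\S8k]{Se} and~\cite{KiSh}. After a fiberwise translation, we are
counting strips with boundary on the zero section for Hamiltonians $u_s\circ\pi$.
Here $\pi:T^*X\to X$ is the projection, and $u_s$ is constant in $s$ for the
differential and increasing in $s$ for the continuation map. The groups
$HF^{(a,b)}$ and the maps between them do not depend on the almost complex
structure or the increasing path~\cite[\S3]{Vi}. So we may rescale the functions
until $|\Hess u_s|\leq1$, and use the Sasaki structure of a generic metric.

Write a strip as $(x,y):\R\times[0,1]\to T^*X\simeq TX$. Its equations are
$$
\del_sx=\nabla_ty+\nabla u_s(x),\qquad \nabla_sy=-\del_tx,\qquad y(s,0)=y(s,1)=0.
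$$
They imply $(\nabla_s^2+\nabla_t^2)y=\Hess u_s(\nabla_sy)$. For
$q(s)=\frac12\int_0^1|y|^2\,dt$, integration by parts and Wirtinger's inequality
give
$$
q''=\int_0^1\Bigl(|\nabla_sy|^2+|\nabla_ty|^2+\langle\Hess u_s(\nabla_sy),y\rangle\Bigr)dt
\geq\bigl(\pi^2-\tfrac14\bigr)\int_0^1|y|^2\,dt.
$$
Thus $q$ is convex. It tends to zero at both ends, so $y=0$, and $x$ is a solution
of $\del_sx=\nabla u_s(x)$ independent of $t$. The same calculation identifies the
kernel of the linearized equation with that of the linearized gradient equation.
The indices agree, so the strips are regular for generic data, and they carry the
Morse orientations~\cite[\S12]{Se}. Hence the differential and the continuation
maps are those of Morse theory, where the assertion is classical.
\end{proof}


\section{Embedding of standard objects}

We now construct an admissible functor from $\CP$ to standard branes. In
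Sections~\ref{separation}--\ref{morse}, we fix open sets $U_0,\ldots,U_d$ and find
a model for them in which we can calculate.

\subsection{Separation}\label{separation}

Our first observation is that shrinking the open sets has the same effect as
applying the geodesic flow. The proof is a two-parameter form of the curve
selection arguments in~\cite[\S\S5.2, 6.3]{NZ}.

\begin{lem}\label{sep}
If $\eta_0,\ldots,\eta_d$ are chosen in turn, then the branes $L_{U_i}^{\eta_i}$,
put in general position, are a model for $(U_0,\ldots,U_d)$.
\end{lem}

\begin{proof}
For small $s>0$, the end of $L_{U_i}^s$ is
$\Lambda_i(s)=\{dm_i(x)/|dm_i(x)| : m_i(x)=s\}$. Let $\Lambda_i(0)$ be the set of
limit points as $s\to0$, and put $\Lambda=\bigcup_i\Lambda_i(0)$. This set is
compact and definable. By Thom's condition, $\theta$ vanishes along any definable
curve in $\Lambda$ for small values of the parameter.

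We claim that $\gamma_\delta\Lambda_i(s)$ misses $\Lambda$ whenever $\delta,s\geq0$
and $\delta+s$ is small and positive. Otherwise, there is a definable curve
$(\delta(t),s(t),p(t))$, with $\delta,s\geq 0$ tending to zero as $t\to0$ and not
both zero, such that $p\in\Lambda_i(s)$ and $\gamma_\delta(p)\in\Lambda$. For small
$t$, we have $\dot\delta,\dot s\geq0$ and $\dot\delta+\dot s>0$. If $s>0$, then
$\theta(\dot p)=\dot s/|dm_i|$. If $s$ is identically zero, then
$\theta(\dot p)=0$. Since $\gamma$ is the Reeb flow, in either case
$$
\theta\Bigl(\frac{d}{dt}\gamma_\delta(p)\Bigr)=\dot\delta+\theta(\dot p)>0.
$$
This is impossible for a curve in $\Lambda$, and the claim follows.

Let $Z_i$ be the union of the sets $\gamma_\delta\Lambda_i(s)$ with
$\delta,s\geq0$ and $\delta+s=\eta_i$. It is compact and misses $\Lambda$, but it
lies in any given neighborhood of $\Lambda$ once $\eta_i$ is small. So the $Z_i$
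are pairwise disjoint when the $\eta_i$ are chosen in turn. Now move each
$(\delta_i,s_i)$ along the segment $\delta_i+s_i=\eta_i$. Near $(\eta_i,0)$ we have
a model of Section~\ref{directed}, and at $(0,\eta_i)$ we have the branes of the
statement. Lemma~\ref{invariance} applies.
\end{proof}

\subsection{Perturbations}\label{perturb}

Choose $\eta_i$ and $\eta_i'$ so that Lemmas~\ref{shrink} and~\ref{sep} both hold.
We attach to $U_i$ two functions: $h_i$ on $D_i$, and a truncation $f_i$ of it on
all of $X$.

Set $h_i=\psi_i(m_i)$, where $\psi_i(t)$ equals $\log(t-\eta_i')$ near $\eta_i'$,
has positive derivative on $(\eta_i',\eta_i)$, and vanishes for $t\geq\eta_i$.
Choose $\eta_i''\in(\eta_i',\eta_i)$ such that $|dh_i|>2$ on
$\{\eta_i'<m_i\leq\eta_i''\}$. Set $f_i=\phi_i(m_i)$, where $\phi_i(t)$ equals
$\psi_i(t)$ for $t\geq\eta_i''$, has positive derivative on $(\eta_i',\eta_i)$, and
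equals a constant $-N_i$ for $t\leq\eta_i'$. Thus $f_i=0$ on $E_i$ and $f_i=-N_i$
outside $D_i$. Any large $N_i$ can be achieved, and we require
$$
N_0\geq3,\qquad N_{i+1}\geq N_i+3.
$$
Finally, take small generic functions $g_0>g_1>\cdots>g_d$ on $X$, and define
$$
K_i=\text{graph of }d(h_i+g_i),\qquad \Gamma_i=\text{graph of }d(f_i+g_i).
$$
Actions are computed with these primitives.

The sequence $(K_0,\ldots,K_d)$ is a model. To see this, start from
Lemma~\ref{sep}, decrease $\eta_i$ to $\eta_i'$, and then interpolate linearly on
$\ol D_i$ from $m_i-\eta_i'$ to $e^{h_i+g_i}$. Throughout, the ends are conormal to
transverse hypersurfaces, by Lemma~\ref{shrink}(1). So they stay disjoint, and
Lemma~\ref{invariance} applies.

\begin{lem}\label{window}
Suppose that the $g_i$ are sufficiently small.
\begin{enumerate}
\item For $i<j$, the set $K_i\cap K_j$ consists of the points of
$\Gamma_i\cap\Gamma_j$ with action in $(-1,1)$. The other points of
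$\Gamma_i\cap\Gamma_j$ have action of absolute value greater than $2$.
\item The holomorphic polygons with all corners in the sets $K_i\cap K_j$ are the
same for the $K_i$ as for the $\Gamma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{shrink}(1), $|df_i-df_j|$ is bounded below by a positive multiple of
$|df_i|+|df_j|$, and likewise for $h_i$ and $h_j$. So when $g=0$, all intersections
lie in the zero section. We then have $K_i\cap K_j=E_i\cap E_j$, with action $0$,
while the other points of $\Gamma_i\cap\Gamma_j$ have action $N_j$, $-N_i$ or
$N_j-N_i$. Small $g_i$ move the intersection points and their actions only
slightly. This proves (1). It also shows that the areas of the polygons in (2)
tend to zero with $g$.

In the compact shell $\frac12\leq|\xi|\leq\frac32$, the $\Gamma_i$ are pairwise
disjoint, and so are the $K_i$. We perturb the almost complex structure only in
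$\{|\xi|<\frac12\}$; this suffices for regularity, since all corners lie there. By
monotonicity, a polygon which meets $\{|\xi|=1\}$ has area bounded below
independently of small $g$. Hence the polygons in (2) lie in $\{|\xi|<1\}$. In this
region, $K_i$ is a union of components of $\Gamma_i$, because $|\xi|>1$ on
$\Gamma_i$ over $\{m_i=\eta_i''\}$. A boundary arc on $\Gamma_i$ begins at a corner
on $K_i$, and therefore stays on $K_i$.
\end{proof}

\subsection{Relation to Morse theory}\label{morse}

The sublevel sets which arise can be replaced by those of step functions. Fix $i$
and constants $c_j\geq0$, and put
$$
u=f_i-\sum_{j>i}c_jf_j,\qquad
\ol u=-N_i\one_{X\setminus D_i}+\sum_{j>i}c_jN_j\one_{X\setminus E_j}.
$$

\begin{lem}\label{steps}
Suppose that $a$ is not a value of $\ol u$, and that $\tilde u$ is sufficiently
$C^1$-close to $u$. Then $a$ is a regular value of $\tilde u$, and
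$\{\ol u\leq a\}\subset\{\tilde u\leq a\}$ induces an isomorphism on cohomology.
\end{lem}

\begin{proof}
By Lemma~\ref{shrink}(1) and a partition of unity, there is a vector field $v$
with $v(m_i)=\phi_i'(m_i)$ on $C_i$, and $v(m_j)=-\phi_j'(m_j)$ on $C_j$ for $j>i$.
Its flow $\Phi_t$ preserves the boundary hypersurfaces of these collars, and
carries the interior of $C_i$ toward $E_i$ and that of $C_j$ toward
$X\setminus D_j$. So $u\circ\Phi_t$ increases pointwise to $\ol u$ as $t\to\infty$.

For any $b$, the compact sets $S_t=\{u\circ\Phi_t\leq b\}$ thus decrease to
$\{\ol u\leq b\}$. The flow isotopes $S_0$ within itself onto $S_t$, so
$S_t\subset S_0$ is a homotopy equivalence. By continuity,
$\{\ol u\leq b\}\subset\{u\leq b\}$ induces an isomorphism on cohomology.

By Lemma~\ref{shrink}(1) again, $u=\ol u$ at every critical point of $u$. Hence
$u$ has no critical values near $a$. For $b$ slightly less than $a$, and $\tilde u$
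close to $u$, the inclusion $\{u\leq b\}\subset\{\tilde u\leq a\}$ is then a
homotopy equivalence, and $\{\ol u\leq b\}=\{\ol u\leq a\}$.
\end{proof}

Suppose that $i<j$ and $U_j\subset U_i$. By Lemma~\ref{shrink}(2) and the choice
of the $N_i$, we have $f_i+g_i>f_j+g_j$. So all terms of $e_{ij}$ have positive
action. Let $\bar e_{ij}\in CF^0(K_i,K_j)$ be the sum of the terms with action
less than $1$.

\begin{prop}\label{homs}
For $i<j$, the complex $CF(K_i,K_j)$ vanishes in negative degrees, and its
cohomology is
$$
H^*(E_j;\C_{D_i!})\simeq H^*(U_j;\C_{U_i!}).
$$
The $\bar e_{ij}$ are cocycles with $\bar e_{jk}\bar e_{ij}=\bar e_{ik}$.
Multiplication by them induces the natural maps among the groups
$H^*(E_j;\C_{D_i!})$.
\end{prop}

\begin{proof}
Lemma~\ref{window} identifies $CF(K_i,K_j)$ with $CF^{(-1,1)}(\Gamma_i,\Gamma_j)$.
The terms of $e_{ij}-\bar e_{ij}$ have action greater than $2$. So they contribute
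nothing in the window $(-1,1)$, either to the differential of $e_{ij}$ or to its
product with a generator of action greater than $-1$. It follows that the
$\bar e_{ij}$ inherit the relations of the $e_{ij}$, and that multiplication by
$\bar e_{ij}$ is the map induced by $e_{ij}$ on this window.

For $u=f_i-f_j$, we have $\{\ol u\leq1\}=E_j$ and
$\{\ol u\leq-1\}=E_j\setminus D_i$. Now apply Proposition~\ref{floer},
Lemma~\ref{steps}, and Lemma~\ref{shrink}(3).
\end{proof}

\subsection{Restriction morphisms}

Let $\CA\subset\Fuk(T^*X)$ be the full subcategory of standard branes of open
sets. By Proposition~\ref{homs}, it has no cohomology in negative degrees, so we
may replace it by a minimal model and use Lemma~\ref{strict}. We next define
restriction morphisms in $\CA$ without reference to a sequence of perturbations.
This spares us from comparing the $\bar e_{ij}$ for different sequences.

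Call $\rho\in\Hom^0(L_X,L_U)$ a \emph{generator} if the map $a\mapsto a\rho$ from
$\Hom^0(L_U,L_U)$ to $\Hom^0(L_X,L_U)$ is bijective. Any two generators differ by
an automorphism of $L_U$.

\begin{lem}\label{generators}
In any sequence with $i<j<k$, $U_i=X$ and $U_j=U_k$, the class of $\bar e_{ij}$ is
a generator. If $\rho$ is any generator for $U$, and $V\subset U$, then
composition with $\rho$ is a bijection $\Hom^*(L_U,L_V)\to\Hom^*(L_X,L_V)$.
\end{lem}

\begin{proof}
Suppose that $i<j<k$, $U_i=X$ and $U_k\subset U_j$. Composition with $\bar e_{ij}$
is the map $H^*(E_k;\C_{D_j!})\to H^*(E_k)$, which is bijective since
$E_k\subset D_j$. This proves the first assertion. Applied to the sequence
$(X,U,U,V)$, it proves the second for one generator, and hence for all.
\end{proof}

Choose a generator $\rho_U$ for each object of $\CP$, with $\rho_X$ the identity.
For $V\subset U$, let $r_{UV}\in\Hom^0(L_U,L_V)$ be the unique class with
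$$
r_{UV}\rho_U=\rho_V.
$$
By uniqueness, $r_{UU}$ is the identity and $r_{VW}r_{UV}=r_{UW}$. So these classes
define a functor $\CP\to H^0(\CA)$, and by Lemma~\ref{strict} an
$A_\infty$-functor
$$
F:\CP\to\CA,\qquad FU=L_U.
$$
If $V$ is nonempty, then $\Hom^0(L_X,L_V)\simeq H^0(V)$ is nonzero, so $\rho_V$ and
$r_{UV}$ are nonzero. With Proposition~\ref{homs}, this shows that $F$ satisfies
condition (1) of Definition~\ref{admissible}.

\subsection{The Mayer--Vietoris property}

It remains to verify condition (2).

\begin{prop}\label{mv}
For all open sets $U$ and $V$, we have $FM(U,V)\simeq0$.
\end{prop}

\begin{proof}
It suffices to show that $\hom(L_{U_0},FM(U,V))$ is acyclic for every $U_0$. For
$FM(U,V)$ is itself built from standard branes, so its endomorphism complex will
then be acyclic. Put
$$
U_1=U\cup V,\qquad U_2=U,\qquad U_3=V,\qquad U_4=U\cap V.
$$

(1) (Choice of model.) Apply Section~\ref{perturb} to the sequence
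$$
(U_0,\;X,\;U_1,U_2,U_3,U_4,\;U_1,U_2,U_3,U_4).
$$
We use the indices $0,\ldots,4$ for the first occurrences of $U_0,\ldots,U_4$. The
other terms serve only to compare $\bar e$ with $r$. By Lemma~\ref{generators}, the
class $\rho_j'$ of the cocycle $\bar e$ from $X$ to $U_j$ is a generator. So
$\rho_{U_j}=a_j\rho_j'$ for an automorphism $a_j$. Then
$r_{U_jU_k}a_j=a_k\bar e_{jk}$, since the two sides agree after composition with
$\rho_j'$. By Lemma~\ref{strict}, $FM(U,V)$ is therefore isomorphic to the image of
the twisted complex
$$
K_1\to K_2\oplus K_3\to K_4
$$
formed from $\bar e_{12},\bar e_{13},\bar e_{24},\bar e_{34}$. Thus we must show
that the total complex of the square
$$
\begin{array}{ccc}
CF(K_0,K_1)&\longrightarrow&CF(K_0,K_2)\\
\downarrow&&\downarrow\\
CF(K_0,K_3)&\longrightarrow&CF(K_0,K_4)
\end{array}
$$
is acyclic. Its edges are the products with the $\bar e_{jk}$, and its homotopy is
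given by $\mu^3$.

(2) (Filtration.) We are free to choose the small perturbation $g_0$. Take
$g_0=-cf_2+g_0'$, where $c>0$ is small, and then take $g_0'$ and the other $g_i$
much smaller still. Put $\kappa=cN_2/2<1/2$. Let $C_j^+\subset CF(K_0,K_j)$ be
spanned by the generators of action greater than $\kappa$, and let $C_j^-$ be the
quotient. Polygons have nonnegative area and the $\bar e_{jk}$ have positive
action. So the $C_j^+$ span a subcomplex of the total complex, and it suffices to
show that the squares $C^+$ and $C^-$ both have acyclic total complex.

(3) (The two pieces.) As in the proof of Proposition~\ref{homs}, $C_j^-$ and
$C_j^+$ are the windows $(-1,\kappa)$ and $(\kappa,1)$ of $CF(\Gamma_0,\Gamma_j)$,
compatibly with the edge maps. The action function is a small perturbation of
$u=f_0-cf_2-f_j$, for which
$$
\ol u=-N_0\one_{X\setminus D_0}+2\kappa\one_{X\setminus E_2}+N_j\one_{X\setminus E_j}.
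$$
The sublevel sets of $\ol u$ at $-1$, $\kappa$ and $1$ are
$$
E_j\setminus D_0\;\subset\;(E_j\setminus D_0)\cup(E_j\cap E_2)\;\subset\;E_j.
$$
Let $\CF=\C_{U_0!}$. Proposition~\ref{floer}, Lemma~\ref{steps} and excision give
the first isomorphism in each line below. Lemma~\ref{shrink}(3) and the five lemma
give the second:
\begin{align*}
H^*(C_j^-)&\simeq H^*(E_j\cap E_2;\C_{D_0!})\simeq H^*(U_j\cap U;\CF),\\
H^*(C_j^+)&\simeq H^*(E_j,E_j\cap E_2;\C_{D_0!})\simeq H^*(U_j,U_j\cap U;\CF).
\end{align*}
Under these isomorphisms, the edges of both squares induce the restriction maps.

(4) (Conclusion.) In $C^-$, the horizontal edges are quasi-isomorphisms, because
$U_1\cap U=U_2\cap U$ and $U_3\cap U=U_4\cap U$. In $C^+$, the vertical edges are
quasi-isomorphisms. The left one is the excision isomorphism
$$
H^*(U\cup V,U;\CF)\simeq H^*(V,U\cap V;\CF),
$$
and the right one joins two acyclic complexes. A homotopy commutative square with
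two parallel quasi-isomorphisms has acyclic total complex, whatever the homotopy.
\end{proof}

\begin{rmk}
The proposition cannot be deduced from the graded category $H^*(\CA)$ alone. With
the higher compositions set to zero, it would fail for a circle covered by two
arcs. The action filtration supplies the missing information.
\end{rmk}

\subsection{Proof of the theorem}

We have shown that $F$ is admissible. By Propositions~\ref{criterion}
and~\ref{presentation}, in the diagram
$$
\Sh(X)\stackrel{\ol G}{\longleftarrow}\CQ\stackrel{\ol F}{\longrightarrow}\tw\Fuk(T^*X)
$$
the left arrow is a quasi-equivalence and the right arrow is a quasi-embedding.
Composing $\ol F$ with a quasi-inverse of $\ol G$~\cite[Theorem 2.9]{Se} gives the
functor of Theorem~\ref{main}. By construction, it takes $\C_{U*}$ to $L_{U,m}$ up
to isomorphism.

For uniqueness, let $\Psi$ be another quasi-embedding with this property. Choose
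isomorphisms $\Psi GU\simeq L_U$ for all objects of $\CP$. By adjunction,
composition with $\C_X\to\C_{U*}$ is a bijection
$\Hom^0(\C_{U*},\C_{U*})\to\Hom^0(\C_X,\C_{U*})$. So $\Psi G(X\to U)$ is a
generator, and after changing our isomorphisms we may assume that it is $\rho_U$.
Then $\Psi G(U\to V)$ satisfies the equation which defines $r_{UV}$. Hence
$H^0(\Psi G)\simeq H^0(F)$, and Lemma~\ref{strict} gives $\Psi G\simeq F$. By the
universal property of the quotient, $\Psi\ol G\simeq\ol F$. This completes the
proof of Theorem~\ref{main}.\qed


\end{document}
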